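\documentclass[11pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bF}{\mathbf{F}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Tor}{Tor}

\title{Hilbert series for rational Cherednik algebras of $G(m,r,n)$\\ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
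\maketitle

\begin{abstract}
We determine the Hilbert series of the irreducible quotient of the polynomial representation of the rational Cherednik algebra of $G(m,r,n)$ with generic parameters, for all $n$, in every characteristic not dividing $m$, and for both $\hbar=0$ and $\hbar=1$. This proves the conjecture of Etingof and Rains for symmetric groups. For $\hbar=0$ we find generators for the kernel of the contravariant form, proving conjectures of Devadas and Sam. We also extend their degeneration theorem to arbitrary lowest weights and to $\hbar=1$.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the irreducible lowest-weight representations $L(\tau)$ of the rational Cherednik algebras of the groups $G(m,r,n)$ in characteristic $p\nmid m$. The parameters are generic, and $p$ may divide the order of the group.

For the trivial lowest weight we have $L(1)=K[x_1,\dots,x_n]/J$, where $J$ is the kernel of the contravariant form. Devadas and Sam \cite{DS} observed that the shape of $J$ depends on the residue $k\in\{0,\dots,p-1\}$ of $n$ modulo $p$. For $\hbar=0$, they reduced the calculation of $L(\tau)$ to $G(r,r,n)$ whenever $\tau$ is pulled back from that group. They also conjectured that $L(1)$ is cut out by a regular sequence from a specific subspace arrangement. Etingof and Rains (see \cite{CK}) conjectured that for the symmetric group $\Sigma_n$ with $n\ge p$, the Hilbert series of $L(1)$ is
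\begin{equation}\label{eqn:ER}
h(t)=[k]_t!\,[p]_t\,Q_k(t),\qquad Q_k(t)=\sum_{j=0}^k\binom{n-k+j-2}{j}t^j+\binom{n-1}{k-1}t^{k+1},
\end{equation}
when $\hbar=0$, and $[p]_t^n\,h(t^p)$ when $\hbar=1$. Here $[j]_t=1+t+\cdots+t^{j-1}$, $[k]_t!=[1]_t\cdots[k]_t$, and $\Sigma_n$ acts on $K^n$ (see Remark~\ref{rmk:conventions}).

We prove all of these conjectures, in two steps. First, Theorem~\ref{thm:reduction} expresses the Hilbert series of \emph{every} $L(\tau)$ for $G(m,r,n)$, with $\hbar=0$ or $\hbar=1$, in terms of those for the groups $G(r,r,n')$ with $\hbar=0$. Second, Theorems~\ref{thm:sym} and \ref{thm:Gmmn} find $J$ for the latter groups. The main point there is a lower bound for $\dim L(1)$. The $x_i$ act nilpotently on $L(1)$, but the commuting operators $x_i+y_i^{\ell-1}$ need not, and for a suitable $\ell$ their spectrum is large enough to give the sharp bound. The resulting formula for all $G(m,r,n)$ is Corollary~\ref{cor:main}. We do not treat special parameters, and we do not calculate $L(\tau)$ for general $\tau$ when $G=G(r,r,n)$. That problem includes finding the dimensions of the modular irreducible representations of $\Sigma_n$.

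The following cases were known. The non-modular case is covered by the method of Gordon \cite{gordon}, see \cite[\S 4]{DS}. For $G(m,m,n)$ with $m>1$ and $\hbar=0$, the cases $k\le2$ are in \cite[\S 6]{DS}. For symmetric groups, Devadas and Sun \cite{DSun} treated $k=0$ with $\hbar=1$. Cai and Kalinov \cite{CK} treated $k=1$ when $\hbar=0$, and when $\hbar=1$ and $p=2$. Wang \cite{wang} worked towards the case $p=3$, $k=2$, $\hbar=0$, and Balagovi\'c and Barnes \cite{BB} studied $\Sigma_3$. As for methods, our first step uses the Dunkl--Opdam subalgebra \cite{DO} in the manner of Webster \cite{web1}, and is in the spirit of his work on Coulomb branches in characteristic $p$ \cite{web2}. The substitutions in the second step are analogues of the automorphisms of Calogero--Moser spaces used by Berest and Wilson \cite{BW}.

The paper is arranged as follows. \S\ref{sec:background} fixes notation. In \S\ref{sec:subspace} we show that the relevant arrangements are Cohen--Macaulay and level, which settles one more conjecture from \cite{DS}. The reduction theorem is proved in \S\ref{sec:reduction}, and \S\ref{sec:triv} deals with $\tau=1$.

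\section{Background}\label{sec:background}

\subsection{Reflection groups}

Let $K$ be algebraically closed of characteristic $p\nmid m$, and put $A=K[x_1,\dots,x_n]$. Let $\mu_m$ be the group of $m$th roots of unity, with generator $\xi$. The group $G(m,1,n)$ is generated by $\Sigma_n$ and the elements $\zeta_i$, where $\zeta_i$ multiplies $x_i$ by $\xi$ and fixes the other variables. If $m=qr$, then $G(m,r,n)$ is the subgroup of matrices whose nonzero entries have product in $\mu_q$. For $\omega\in\mu_m$, let $s_{ij}^\omega$ be the reflection $x_i\mapsto\omega x_j$, $x_j\mapsto\omega^{-1}x_i$. We write $s_{ij}=s_{ij}^1$ and $s_i=s_{i,i+1}$.

\subsection{Rational Cherednik algebras}

Fix $\hbar\in\{0,1\}$, $c\in K$, and a function $d\colon\mu_m\to K$ which is constant on cosets of $\mu_r$. Put $d_j=d(\xi^j)$ for $j\in\bZ/q$, and view $d(\zeta_i)$ as an element of the group algebra of $G=G(m,r,n)$. The {\bf Cherednik algebra} $\bH(G)$ is generated by $G$, commuting elements $x_i$, and commuting elements $y_i$ on which $G$ acts dually, subject to
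\[
[y_i,x_j]=\frac cm\sum_{\omega}\omega^{-1}s_{ij}^\omega\quad(i\ne j),\qquad
[y_i,x_i]=\hbar-\frac cm\sum_{j\ne i}\sum_\omega s_{ij}^\omega+d(\xi\zeta_i)-d(\zeta_i).
\]
This is the algebra of \cite{DS}, except that for $n=2$ and $r$ even we have set two parameters equal (see Remark~\ref{rmk:conventions}). It is graded by $\deg x_i=1$, $\deg y_i=-1$, $\deg G=0$. By the PBW theorem, filtering by total degree in $x$ and $y$ gives the associated graded algebra $K[x,y]\rtimes G$. Throughout, the parameters are {\bf generic} in the following explicit sense:
\begin{equation}\label{eqn:generic}
c\notin\bF_p\hbar,\qquad d_i-d_j\notin\bF_p\hbar+\bF_pc\quad\text{for distinct } i,j\in\bZ/q.
\end{equation}

\subsection{Lowest-weight representations}

For a representation $\tau$ of $G$, the Verma module is $A\otimes\tau$, where the $y_i$ kill $\tau$. The kernel $J(\tau)$ of its contravariant form consists of the $v$ such that $f(y)v$ has zero component in degree $0$ for all polynomials $f$. This is the largest graded submodule which vanishes in degree $0$. The quotient $L(\tau)$ is finite-dimensional, and is irreducible if $\tau$ is \cite[\S 2]{BC}. Let $\bar h_\tau(t)$ be its Hilbert series divided by $\dim\tau$.

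Every irreducible representation $\tau$ of $G$ lies in an irreducible representation $\tilde\tau$ of $G(m,1,n)$, and $\tilde\tau|_G$ is a direct sum of conjugates of $\tau$ by Clifford's theorem. Give $G(m,1,n)$ the same parameters. Then it acts on $\bH(G)$ by graded automorphisms, and our description of $J(\tau)$ does not involve the group. Hence
\begin{equation}\label{eqn:clifford}
\bar h_\tau=\bar h_{\tilde\tau}.
\end{equation}

\subsection{Dunkl--Opdam operators}

Let $\bH=\bH(G(m,1,n))$, and define
\[
u_i=x_iy_i-\frac cm\sum_{j>i}\sum_\omega s_{ij}^\omega-d(\zeta_i),\qquad \Phi=x_ns_{n-1}\cdots s_1,\qquad\Psi=s_1\cdots s_{n-1}y_n.
\]
The $u_i$ and $\zeta_i$ commute, and generate the ring $\cS$ of regular functions on $(K\times\mu_m)^n$. The algebra $\bH$ is generated by $\cS$, the $s_i$, $\Phi$ and $\Psi$.

The group $W=\bZ^n\rtimes\Sigma_n$ of affine maps of $\bZ^n$ is generated by the adjacent transpositions $\sigma_i$ and by $\rho(a)=(a_2,\dots,a_n,a_1+1)$. Its defining relations are those of $\Sigma_n$, together with $\sigma_i\rho=\rho\sigma_{i+1}$ for $i\le n-2$ and $\sigma_{n-1}\rho^2=\rho^2\sigma_1$. Letting $1\in\bZ$ act on $K\times\mu_m$ by $(u,\zeta)\mapsto(u+\hbar,\xi\zeta)$ gives an action of $W$ on $(K\times\mu_m)^n$, which factors through a finite group.

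Let $F$ be the total ring of fractions of $\cS$. Let $\epsilon_i\in\cS$ be the indicator function of $\zeta_i=\zeta_{i+1}$, and put $\kappa_i=c\epsilon_i/(u_i-u_{i+1})\in F$. The following relations hold for $f\in\cS$; see \cite{DO} and \cite[\S 2]{web1}, where the indices are in the opposite order.
\begin{equation}\label{eqn:DO}
\begin{gathered}
s_if=(f\circ\sigma_i)s_i-\kappa_i(f-f\circ\sigma_i),\qquad f\Phi=\Phi(f\circ\rho),\qquad\Psi f=(f\circ\rho)\Psi,\\
\Phi\Psi=u_n+d(\zeta_n),\qquad\Psi\Phi=u_1+\hbar+d(\xi\zeta_1),\\
s_i\Phi=\Phi s_{i+1}\quad(i\le n-2),\qquad s_{n-1}\Phi^2=\Phi^2s_1.
\end{gathered}
\end{equation}
In particular, $Z=\cS^W$ is central in $\bH$. The ring $\cS$ is finite over $Z$.

\section{Subspace arrangements}\label{sec:subspace}

Let $X_k\subset K^n$ be the set of points with at least $n-k$ equal coordinates, and let $I_k$ be its radical ideal. If $n\ge2k+2$, then $I_k$ is generated by the products of $k+1$ differences $x_i-x_j$ in disjoint pairs of variables. This holds in every characteristic \cite[Theorem 3.1 and \S 2]{yanagawa}.

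Let $T_k$ be the ideal generated by the squarefree monomials of degree $k$. For $k<n$, the ring $A/T_{k+1}$ is Cohen--Macaulay of dimension $k$, and its Hilbert series is $P_k(t)/(1-t)^k$ \cite[\S 6.3]{DS}, where
\[
P_k(t)=\sum_{j=0}^k\binom{n-k+j-1}{j}t^j,\qquad P_k(1)=\binom nk.
\]

The next theorem was conjectured in \cite[\S 3]{DS}. The Cohen--Macaulay property is due to Etingof, Gorsky and Losev \cite{EGL} in characteristic $0$, and to McDaniel and Watanabe \cite{MW} when $p>k$ and $n\ge2k+2$. The Hilbert series appears in \cite[\S 3]{DS}; see also \cite{SY}. We give a short proof which includes the case $n=2k+1$ and the level property.

\begin{theorem}\label{thm:CM}
If $p>k$ and $n>2k$, then $A/I_k$ is Cohen--Macaulay with Hilbert series $Q_k(t)/(1-t)^{k+1}$. It is level, i.e., the last term of its minimal free resolution is generated in one degree.
\end{theorem}

\begin{proof}
We may assume that $k\ge1$. Let $\bar A\subset A$ be generated by the differences $x_i-x_j$, so that $A=\bar A[x_n]$. The set $X_k$ consists of the translates along $(1,\dots,1)$ of the zeros of $T_{k+1}$. Hence $I_k=\bar I_kA$, where $\bar I_k=\bar A\cap T_{k+1}$.

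Let $V_j\subset A/T_{k+1}$ be the image of $\bar A+\bar Ax_n+\cdots+\bar Ax_n^j$. A product of $k+1$ variables is monic over $\bar A$, so $V_k=A/T_{k+1}$. We claim that
\[
V_j/V_{j-1}=(\bar A/\bar I_{k-j})\,x_n^j\qquad(0\le j\le k).
\]
Suppose that $f\in T_{k+1}$ has degree at most $j$ over $\bar A$. Its coefficient of $x_n^j$ is the coefficient of $v^j$ in $f(x_1+v,\dots,x_n+v)$, so it lies in $\bar A\cap T_{k+1-j}=\bar I_{k-j}$. Conversely, let $j\ge1$. Since $n\ge2(k-j+1)+j$, the ideal $\bar I_{k-j}$ is generated by products of $k-j+1$ disjoint differences, and each of these can be multiplied by $j$ unused variables. The result lies in $T_{k+1}$ and has the given product as its leading coefficient. This proves the claim.

The operator $\partial=\sum_i\partial/\partial x_i$ is $d/dx_n$ on $\bar A[x_n]$, and it sends $T_{k+1}$ into $T_k$. Apply the claim for both $k$ and $k-1$. For $1\le j\le k$, the map induced by $\partial$ on $V_j/V_{j-1}$ is multiplication by $j$ on $\bar A/\bar I_{k-j}$, which is invertible since $p>k$. So we have an exact sequence of finite $\bar A$-modules
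\[
0\to\bar A/\bar I_k\to A/T_{k+1}\xrightarrow{\ \partial\ }(A/T_k)(-1)\to0.
\]
The last two terms have depths $k$ and $k-1$. Therefore the first has depth $k$ and is Cohen--Macaulay. The Hilbert series follows from the identity $Q_k=P_k-t(1-t)P_{k-1}$.

Let $g=n-k-1$ be the codimension. Since $\deg Q_k=k+1$ and $\bar I_k$ is zero in degrees $\le k$, the space $\Tor^{\bar A}_{g-1}(\bar I_k,K)$ lives in degrees $g+k$ and $g+k+1$. An element of degree $g+k$ is a Koszul cycle $\gamma\in\bigwedge^{g-1}\bar A_1\otimes(\bar I_k)_{k+1}$. It is also a Koszul cycle for $T_{k+1}$ over $A$, where there are no boundaries in this degree. The Koszul homology of a squarefree monomial ideal lives in squarefree multidegrees. So $\gamma=\sum_E(\bigwedge_{i\in E}x_i)\otimes f_E$, where $|E|=g-1$ and $f_E$ is a translation-invariant multilinear form of degree $k+1$ in the $k+2$ variables outside $E$. Each coefficient of $f_E$ is its value at a point such as $(1,\dots,1,0)$. This equals its value at $(0,\dots,0,-1)$, which is $0$ since $k+1\ge2$. Hence $\gamma=0$, and $A/I_k$ is level.
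\end{proof}

The substitution $x_i\mapsto x_i^m$ is flat and preserves minimal free resolutions. So the arrangements $X_k^{(m)}$ of \cite{DS} are also Cohen--Macaulay and level. Note also that $Q_k(1)=P_k(1)=\binom nk$.

\section{Reducing to $G(r,r,n)$ and $\hbar=0$}\label{sec:reduction}

Put $N=q$ if $\hbar=0$, and $N=pq$ if $\hbar=1$. Then $\xi^N$ generates $\mu_r$, so raising matrix entries to the $N$th power defines surjections $\pi\colon G(m,1,n')\to G(r,1,n')$. Let $\chi$ be the character which sends each $\zeta_i$ to $\xi$ and is trivial on permutations. By Clifford theory for $\ker\pi=\mu_q^n$, every irreducible representation of $G(m,1,n)$ has the form
\begin{equation}\label{eqn:tau}
\tau=\Ind_{\prod_jG(m,1,n_j)}^{G(m,1,n)}\ \bigotimes_{j=0}^{q-1}(\chi^j\otimes\pi^*\tau_j),
\end{equation}
where $n_0+\cdots+n_{q-1}=n$ and $\tau_j$ is an irreducible representation of $G(r,1,n_j)$. Let $\bH'_j$ be the Cherednik algebra of $G(r,1,n_j)$ with $\hbar=0$, $d=0$ and the same $c$. We use primes for objects attached to these algebras.

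\begin{theorem}\label{thm:reduction}
Assume \eqref{eqn:generic}. For $\tau$ as in \eqref{eqn:tau}, we have
\[
\bar h_\tau(t)=[N]_t^n\prod_{j=0}^{q-1}\bar h'_{\tau_j}(t^N).
\]
\end{theorem}

By \eqref{eqn:clifford}, the left side covers all irreducible representations of $G(m,r,n)$, and the right side can be calculated for the groups $G(r,r,n_j)$. The case $\hbar=0$, $n_0=n$ is the formula of \cite[\S 5]{DS}.

We will show that a completion of $\bH=\bH(G(m,1,n))$ is a matrix algebra over a completion of $\bH'=\bigotimes_j\bH'_j$. The first lemma is a form of the realization of $\bH$ by difference operators (see \cite{KN} and \cite[\S 2]{web1}). We include a proof because we need it for $\hbar=0$ in characteristic $p$. The ring $F\rtimes W$ has the relation $fw=w(f\circ w)$, and the degree of $w$ is the sum of the coordinates of $w(0)$.

\begin{lemma}\label{lem:embed}
There is a graded embedding $\bH\subset F\rtimes W$ which is the identity on $\cS$, and in which
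\[
s_i=(1+\kappa_i)\sigma_i-\kappa_i,\qquad\Phi=\rho,\qquad\Psi=\rho^{-1}(u_n+d(\zeta_n)).
\]
\end{lemma}

\begin{proof}
The symbol of $u_i$ is $x_iy_i$. So the PBW theorem shows that nonzerodivisors of $\cS$ are nonzerodivisors of $\bH$, and that the elements $x^aw$ with $w\in\Sigma_n$ are linearly independent over $\cS$. Invert the elements of $Z$ which are nonzerodivisors of $\cS$. This gives an algebra $\bH_{\rm loc}$ containing $\bH$ and $F$, in which $\Phi$ is invertible.

Put $\psi_i=(1+\kappa_i)^{-1}(s_i+\kappa_i)$. By \eqref{eqn:DO}, we have $\psi_if=(f\circ\sigma_i)\psi_i$. The $F$-span $B$ of $\Sigma_n$ is a subalgebra, and acts on $B\otimes_{K[\Sigma_n]}K=F$. Here $\psi_i$ fixes $1$, so it acts as $\sigma_i$. Thus the image of $B$ is $F\rtimes\Sigma_n$. Both are free of rank $n!$ over $F$, so they are isomorphic, and the $\psi_i$ satisfy the relations of $\Sigma_n$. By \eqref{eqn:DO} we also have $\psi_i\Phi=\Phi\psi_{i+1}$ and $\psi_{n-1}\Phi^2=\Phi^2\psi_1$. So $\sigma_i\mapsto\psi_i$, $\rho\mapsto\Phi$ defines a graded surjection $F\rtimes W\to\bH_{\rm loc}$.

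It remains to show injectivity. Consider the $F$-span of those $w\in W$ of degree $l$ with $w(0)\in\bZ_{\ge0}^n$. Its image contains the independent elements $x^aw$ with $|a|=l$ and $w\in\Sigma_n$, whose number equals its rank. So the map is injective on this span. Any homogeneous element lies in such a span after multiplication by a power of $\rho^n$.
\end{proof}

A {\bf color} is a pair $(j,a)$ with $0\le j<q$ and $a\in\bZ/N$. We always represent $a$ in $\{0,\dots,N-1\}$. Define
\[
\Lambda_{j,a}=\{(u,\zeta)\in K\times\mu_m\mid u+d_j\in a\hbar+\bF_pc,\ \ \zeta\in\xi^{j+a}\mu_r\}.
\]
The element $1\in\bZ$ sends $\Lambda_{j,a}$ to $\Lambda_{j,a+1}$.

\begin{lemma}\label{lem:colors}
{\rm(1)} If $(u,\zeta)\in\Lambda_{j,a}$, $(u',\zeta)\in\Lambda_{j',a'}$ and $u-u'\in\bF_pc$, then $(j,a)=(j',a')$.

{\rm(2)} If $a\ne0$, then $u+d(\zeta)$ has no zero on $\Lambda_{j,a}$.
\end{lemma}

\begin{proof}
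In (1), condition \eqref{eqn:generic} gives $j=j'$ and then $(a-a')\hbar=0$. Comparing second coordinates gives $a\equiv a'\pmod q$. Hence $a\equiv a'\pmod N$. In (2), we have $u+d(\zeta)\in d_{j+a}-d_j+a\hbar+\bF_pc$. If this is zero, then \eqref{eqn:generic} gives $q\mid a$ and $a\hbar=0$, so $N\mid a$.
\end{proof}

Let $\cC$ be the set of sequences of colors $\ba=((j_1,a_1),\dots,(j_n,a_n))$ in which each $j$ occurs $n_j$ times. The group $W$ acts on $\cC$. Let $\Omega$ be the union of the finite sets $\prod_i\Lambda_{j_i,a_i}$, which are disjoint by Lemma~\ref{lem:colors}. It is stable under $W$.

Let $\hat Z$ be the completion of $Z$ along the image of $\Omega$. Then $\hat\cS=\cS\otimes_Z\hat Z$ is the product of the complete local rings at the points of $\Omega$, so it contains orthogonal idempotents $1_\ba$ with sum $1$. Let $\hat F$ be its total ring of fractions. Since $\hat Z$ is flat over $Z$, the algebra $\hat\bH=\bH\otimes_Z\hat Z$ is the subring of $\hat F\rtimes W$ generated by $\bH$ and $\hat\cS$.

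Let $\mathbf0\in\cC$ be the sequence with $j_1\le\cdots\le j_n$ and all $a_i=0$, and put $e=1_{\mathbf0}$. The stabilizer of $\mathbf0$ is $(N\bZ)^n\rtimes\prod_j\Sigma_{n_j}$. Dividing translations by $N$ identifies it with the group $W'$ attached to $\bH'$, and we write $\rho'_j$ for the element $\rho$ of its $j$th factor. For $\bH'$, take $\xi^N$ as the generator of $\mu_r$. The coordinates
\[
u'_i=u_i+d_{j_i},\qquad\zeta'_i=\xi^{-j_i}\zeta_i
\]
identify $e\hat\cS$ with the completion $\hat\cS'$ of $\cS'$ along $(\bF_pc\times\mu_r)^n$. This respects the action of $W'$ because $N\hbar=0$. Thus
\[
e(\hat F\rtimes W)e=\hat F'\rtimes W',
\]
with degrees on the right multiplied by $N$. By Lemma~\ref{lem:embed} for the $\bH'_j$, this ring contains $\bH'$. Let $\hat\bH'$ be the subring generated by $\bH'$ and $\hat\cS'$.

Given $\ba\in\cC$, order the positions $i$ lexicographically by $(j_i,-a_i,i)$, and let $\nu(i)$ be the rank of $i$ in this order. Define $w_\ba\in W$ by $w_\ba(v)_i=a_i+v_{\nu(i)}$. Then $w_\ba\mathbf0=\ba$, and $w_\ba$ has degree $|\ba|=\sum_ia_i$. So the map
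\[
\Theta(h)=(e\,w_\ba^{-1}h\,w_\bb\,e)_{\ba,\bb\in\cC}
\]
is an isomorphism from $\hat F\rtimes W$ to $\Mat_\cC(\hat F'\rtimes W')$.

\begin{proposition}\label{prop:morita}
$\Theta(\hat\bH)=\Mat_\cC(\hat\bH')$.
\end{proposition}

\begin{proof}
The algebra $\hat\bH$ is generated by $\hat\cS$ and the elements $s_i1_\ba$, $\Phi1_\ba$ and $1_\ba\Psi$. The image of $\hat\cS$ is the ring of diagonal matrices over $\hat\cS'$. For the other generators there are four cases, which follow the recursion of Knop and Sahi \cite{KS}. Let $E_{\ba,\bb}$ denote the matrix units.

(a) Suppose that the colors in positions $i$ and $i+1$ differ. Swapping them preserves the order, so $\sigma_iw_\ba=w_{\sigma_i\ba}$. Near each point belonging to $\ba$ or $\sigma_i\ba$, Lemma~\ref{lem:colors}(1) shows that either $\epsilon_i=0$ or both $u_i-u_{i+1}$ and $u_i-u_{i+1}+c$ are units. So $\kappa_i$ is regular there and $1+\kappa_i$ is a unit. We may therefore replace the generator $s_i1_\ba$ by $\sigma_i1_\ba$, whose image is $E_{\sigma_i\ba,\ba}$.

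(b) Suppose that these colors agree, and put $\nu=\nu(i)$. Then $\nu(i+1)=\nu+1$, so $\sigma_iw_\ba=w_\ba\sigma_\nu$ and $\kappa_i\circ w_\ba=\kappa_\nu$. Hence $\Theta(s_i1_\ba)=s'_\nu E_{\ba,\ba}$.

(c) Suppose that $a_1<N-1$. The first entry of $\ba$ is the first one of color $(j_1,a_1)$, and $\rho$ makes it the last one of color $(j_1,a_1+1)$. No rank changes, so $\rho w_\ba=w_{\rho\ba}$ and $\Theta(\Phi1_\ba)=E_{\rho\ba,\ba}$. By Lemma~\ref{lem:colors}(2), $u_n+d(\zeta_n)$ is a unit of $1_{\rho\ba}\hat\cS$. So we may replace the generator $1_\ba\Psi$ by $1_\ba\rho^{-1}$, whose image is $E_{\ba,\rho\ba}$.

(d) Suppose that $a_1=N-1$, and put $j=j_1$. Among the entries with this value of $j$, the first entry of $\ba$ has the lowest rank. It acquires the highest rank $\nu$ among them in $\rho\ba$, where its color is $(j,0)$. Hence $\rho w_\ba=w_{\rho\ba}\rho'_j$, and conjugation by $w_{\rho\ba}$ turns $(u_n+d(\zeta_n))1_{\rho\ba}$ into $u'_\nu$. Therefore
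\[
\Theta(\Phi1_\ba)=\Phi'_jE_{\rho\ba,\ba},\qquad\Theta(1_\ba\Psi)=(\rho'_j)^{-1}u'_\nu E_{\ba,\rho\ba}=\Psi'_jE_{\ba,\rho\ba}.
\]

All of these matrices have entries in $\hat\bH'$, and every generator $s'_\nu,\Phi'_j,\Psi'_j$ of $\bH'$ occurs. It remains to see that (a) and (c) generate all matrix units, i.e., that they connect every $\ba$ to $\mathbf0$. If $|\ba|>0$, use (a) to bring a color with $a_i>0$ to the last position, and then reverse (c). This lowers $|\ba|$. If $|\ba|=0$, use (a) to sort the sequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Let $L=L(\tau)$. On a joint eigenspace of the $\zeta$'s in $\tau$, the operator $u_i+d(\zeta_i)$ acts as $-c\sum s_{il}$, summed over those $l>i$ for which $\zeta_l$ and $\zeta_i$ have the same eigenvalue. This sum is a Jucys--Murphy element of a symmetric group, so its eigenvalues lie in $\bF_p$. Hence the weights of $\cS$ on $\tau$ lie in $\Omega$, and have all $a_i=0$. Since $Z$ is central and $\tau$ generates $L$, we conclude that $L$ is an irreducible graded $\hat\bH$-module.

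By Proposition~\ref{prop:morita}, $eL$ is an irreducible graded $\hat\bH'$-module, and $1_\ba L$ is a copy of $eL$ with degrees raised by $|\ba|$. As $eL$ is finite-dimensional, $\cS'$ and $\hat\cS'$ act on it by the same set of operators, so it is also irreducible over $\bH'$. It vanishes in negative degrees, and its degree $0$ part is $e\tau=\bigotimes_j\tau_j$. Therefore $eL\cong\bigotimes_jL'(\tau_j)$, with degrees multiplied by $N$. The theorem now follows from
\[
\sum_{\ba\in\cC}t^{|\ba|}=\binom{n}{n_0,\dots,n_{q-1}}[N]_t^n,\qquad\dim\tau=\binom{n}{n_0,\dots,n_{q-1}}\prod_j\dim\tau_j.\qedhere
\]
\end{proof}

\section{The case $\tau=1$}\label{sec:triv}

Until \S\ref{sec:general}, we take $G=G(m,m,n)$ with $n\ge2$, $\hbar=0$, and $L=L(1)=A/J$. After rescaling the $y_i$ we may assume that $c=-m$. Then $y_i$ acts on $A$ by the Dunkl operator
\[
D_i=\sum_{j\ne i}\sum_{\omega\in\mu_m}\frac{1-s_{ij}^\omega}{x_i-\omega x_j}.
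\]
The $G$-invariant polynomials in $x$ are central in $\bH(G)$, and the homogeneous ones of positive degree lie in $J$. Let $k\in\{0,\dots,p-1\}$ be the residue of $n$, and let $e_j$ be the $j$th elementary symmetric polynomial.

\subsection{Twisting by automorphisms}

Let $\ell\ge2$ be a multiple of $m$, and put $z_i=x_i+y_i^{\ell-1}$.

\begin{lemma}\label{lem:twist}
The $z_i$ commute and transform under $G(m,1,n)$ like the $x_i$. Their joint eigenvalues on $L$ form a single $G$-orbit $O\subset K^n$. If $f$ is a homogeneous invariant and $b\in O$, then $f(b)$ is the constant term of $f(z)\cdot1$, and this is zero unless $\ell$ divides $\deg f$. The set $O$ is stable under multiplication by $\ell$th roots of unity.
\end{lemma}

\begin{proof}
The $z_i$ transform like the $x_i$ because $m\mid\ell$. For $i\ne j$, we have
\[
[y_i^{\ell-1},x_j]=-\sum_\omega\ \sum_{a+a'=\ell-2}\omega^{-a'-1}\,y_i^a\,y_j^{a'}s_{ij}^\omega.
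\]
This is symmetric in $i$ and $j$, since $s_{ji}^\omega=s_{ij}^{1/\omega}$ and $\omega^{a+1}=\omega^{-a'-1}$. So $[z_i,z_j]=0$. Also $[y_i,z_j]=[y_i,x_j]$ for all $i,j$. Hence there is a surjective endomorphism of $\bH(G)$ which sends $x_i$ to $z_i$ and fixes $G$ and the $y_i$.

It follows that $f(z)$ is central. So are its homogeneous components, whose degrees are congruent to $\deg f$ modulo $\ell$. Since $L$ is irreducible, the components of nonzero degree act by zero and the component of degree $0$ acts by a scalar. This gives the value of $f(b)$. The other statements follow because invariants separate the orbits of a finite group.
\end{proof}

Let $L_b$ be the generalized eigenspace for $b\in O$. The group $G$ permutes these spaces transitively, so $\dim L=|O|\cdot\dim L_b$.

\subsection{Symmetric groups}

Let $m=1$. Since $y_i^{\ell-1}$ kills polynomials of degree less than $\ell-1$, we have for distinct indices
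\[
z_{i_1}\cdots z_{i_\ell}\cdot1=x_{i_1}\cdots x_{i_\ell}+D_{i_1}^{\ell-1}(x_{i_2}\cdots x_{i_\ell}).
\]
If a squarefree monomial does not involve $x_i$, then $D_i$ sends it to minus the sum of the monomials obtained by deleting one variable. Hence for $\ell\le n'\le n$,
\begin{equation}\label{eqn:elem}
e_\ell(z_1,\dots,z_{n'})\cdot1=e_\ell(x_1,\dots,x_{n'})+(-1)^{\ell-1}(\ell-1)!\binom{n'}{\ell}.
\end{equation}

If $n<p$, take $\ell=n$. For $b\in O$ we get $e_j(b)=0$ for $1\le j<n$ and $e_n(b)\ne0$, so $b$ has distinct coordinates. Thus $\dim L\ge n!$, and we recover the known fact that $L$ is the coinvariant algebra.

\begin{theorem}\label{thm:sym}
Let $G=\Sigma_n$ with $n\ge p$, and put $\theta=e_p(x_1,\dots,x_{p+k})$. Then $e_1,\dots,e_k,\theta$ is a regular sequence on $A/I_k$, and
\[
J=I_k+(e_1,\dots,e_k,\theta).
\]
The Hilbert series of $L$ is $[k]_t!\,[p]_t\,Q_k(t)$. As a representation of $\Sigma_n$, it is the direct sum of $p$ copies of the permutation module on $\Sigma_n/\Sigma_{n-k}$.
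\end{theorem}

Let $J'=I_k+(e_1,\dots,e_k,\theta)$. Note that $n\ge p+k>2k$. A point of $X_k$ has $n-k$ coordinates equal to some $v$, and we call the others $w_1,\dots,w_k$. At least $p$ of the first $p+k$ coordinates equal $v$. Since $(1+vT)^p=1+v^pT^p$ and $p\mid n-k$, expanding $\prod_i(1+x_iT)$ gives
\begin{equation}\label{eqn:restrict}
e_j=e_j(w_1,\dots,w_k)\quad(j\le k),\qquad\theta=v^p\qquad\text{on }X_k.
\end{equation}
So $e_1,\dots,e_k,\theta$ have only the origin as a common zero on $X_k$. By Theorem~\ref{thm:CM}, they form a regular sequence, and $A/J'$ has the stated Hilbert series. In particular,
\begin{equation}\label{eqn:upper}
\dim A/J'=p\cdot\frac{n!}{(n-k)!}.
\end{equation}

The inclusion $I_k\subseteq J$ in the next lemma is from \cite[\S 6.1]{DS}. Our proof follows the argument of Feigin \cite{feigin} in characteristic $0$.

\begin{lemma}\label{lem:contain}
$J'\subseteq J$.
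\end{lemma}

\begin{proof}
Suppose that the restriction of $f\in A$ to $X_k$ is $\Sigma_n$-invariant. Evaluate $D_if$ at a general point $b=(v,\dots,v,w_1,\dots,w_k)$ of a component of $X_k$. The terms with $b_j\ne b_i$ vanish, and a term with $b_j=b_i$ equals $(\partial_i-\partial_j)f(b)$. So $D_if(b)=0$ for $i>n-k$. For $i\le n-k$, we get
\[
D_if(b)=(n-k)\,\partial_if(b)-\sum_{j\le n-k}\partial_jf(b)=-\frac{\partial}{\partial v}f(v,\dots,v,w_1,\dots,w_k).
\]
This is zero if $f\in I_k$, and by \eqref{eqn:restrict} it is zero if $f$ is one of $e_1,\dots,e_k,\theta$. So $I_k$ is a submodule, and these elements are invariant vectors in $A/I_k$ killed by all $D_i$. Thus $J'$ is a proper graded submodule.
\end{proof}

\begin{lemma}\label{lem:anti}
Let $\Gamma\subset\Sigma_n$ be the Young subgroup of a set partition with at most $n-k-1$ blocks. Then $\alpha_\Gamma=\sum_{g\in\Gamma}{\rm sgn}(g)g$ kills $L$. For every $\ell$, we have $O\subset X_k$.
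\end{lemma}

\begin{proof}
At a point of $X_k$, two of the $n-k$ equal coordinates lie in one block. So the point is fixed by a transposition in $\Gamma$, and the terms of $\alpha_\Gamma f$ cancel in pairs there. Hence $\alpha_\Gamma A\subseteq I_k\subseteq J$.

Suppose that $b\in O$ takes each value at most $n-k-1$ times. Put the $j$th occurrence of each value into the $j$th block. Then the points $gb$ for $g\in\Gamma$ are distinct, so $\alpha_\Gamma$ is injective on $L_b$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:orbit}
Take $\ell=k$ if $k\ge2$, and $\ell=p$ otherwise. Then $O$ is the orbit of a point $b=(v,\dots,v,w_1,\dots,w_k)$ with $v,w_1,\dots,w_k$ distinct.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:anti}, only distinctness is in question, and there is nothing to prove for $k=0$.

Let $k\ge2$. By Lemma~\ref{lem:twist} and \eqref{eqn:elem}, we have $e_j(b)=0$ for $1\le j<k$, and $e_k(b)=\pm(k-1)!\binom nk$. This is nonzero because $\binom nk\equiv1\pmod p$. By \eqref{eqn:restrict}, the $w_j$ are the roots of $T^k-\lambda$ for some $\lambda\ne0$, so they are distinct and nonzero. Now $v$ is the only value taken more than $n/2$ times, and $O$ is stable under $\mu_k\ne1$. Hence $v=0$.

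Let $k=1$. Then $w_1=e_1(b)=0$ by Lemma~\ref{lem:twist}. Since $\theta\in J$, equation \eqref{eqn:elem} with $n'=p+1$ shows that $1\in L$ is an eigenvector of $\theta(z)$ with eigenvalue $\pm(p-1)!\,(p+1)\ne0$. By \eqref{eqn:restrict}, the only eigenvalue of $\theta(z)$ is $v^p$. Hence $v\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
Choose $\ell$ and $b$ as in Lemma~\ref{lem:orbit}, so that $|O|=n!/(n-k)!$. Let $\varpi$ be the projection of $L$ onto $L_b$ along the other generalized eigenspaces.

Let $\Gamma$ be the symmetric group on $\{1,2,n-k+1,\dots,n\}$. Counting singletons, its set partition has $n-k-1$ blocks, so $\alpha_\Gamma$ kills $L$. The stabilizer of $b$ in $\Gamma$ is $\{1,s_{12}\}$. Hence $0=\varpi\alpha_\Gamma\varpi=(1-s_{12})\varpi$, i.e., $s_{12}$ is the identity on $L_b$. Since $\varpi$ commutes with $z_2$, we get
\[
[\varpi y_1\varpi,z_2]=\varpi[y_1,x_2]\varpi=-\varpi s_{12}\varpi=-\varpi.
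\]
Taking traces shows that $p$ divides $\dim L_b$. Therefore $\dim L\ge p\cdot n!/(n-k)!$. By \eqref{eqn:upper} and Lemma~\ref{lem:contain}, we conclude that $J=J'$ and $\dim L_b=p$. Finally, $L$ is induced from the representation $L_b$ of $\Sigma_{n-k}$. This representation is trivial because the conjugates of $s_{12}$ generate $\Sigma_{n-k}$.
\end{proof}

\subsection{$G(m,m,n)$ for $m>1$}

If $k=0$, then $J$ is generated by $T_p$ and the differences $x_i^m-x_j^m$ \cite[\S 6.2]{DS}. So $L$ has a basis consisting of the monomials $x^ax_1^{lm}$ with $0\le a_i<m$ and $l+\#\{i\mid a_i\ne0\}<p$. The other residues are covered by the next theorem, which was conjectured in \cite{DS}.

\begin{theorem}\label{thm:Gmmn}
Let $G=G(m,m,n)$ with $m>1$ and $p\nmid n$. Then
\[
J=T_k+(e_1(x^m),\dots,e_{k-1}(x^m)),
\]
and the Hilbert series of $L$ is $P_{k-1}(t)\prod_{j=1}^{k-1}[jm]_t$.
\end{theorem}

\begin{proof}
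Call the displayed ideal $J'$. The upper bound is from \cite[\S 6.3]{DS}, and we recall it. Let $f$ be a squarefree monomial of degree $k$. Then $D_if=m(n-k)f/x_i=0$ if $x_i$ divides $f$. Otherwise $D_if$ is a multiple of $\sum_\omega\omega^{-1}=0$. So $J'\subseteq J$. The $e_j(x^m)$ with $j<k$ form a system of parameters on the Cohen--Macaulay ring $A/T_k$. Hence $A/J'$ has the stated Hilbert series, and
\[
\dim A/J'=m^{k-1}\frac{n!}{(n-k+1)!}.
\]
We may assume that $k\ge2$. Take $\ell=m(k-1)$. It suffices to show that $|O|\ge\dim A/J'$.

In $L$ we have $\sum_{j\ne i}x_j^{lm}=-x_i^{lm}$ for $l\ge1$, so
\[
D_ix_i^a=m\sum_{j\ne i}\ \sum_{0\le lm<a}x_i^{a-1-lm}x_j^{lm}=m\Big(n-1-\Big\lfloor\frac{a-1}m\Big\rfloor\Big)x_i^{a-1}.
\]
For $1\le a<\ell$ the floor is at most $k-2$, so the coefficient is nonzero. Also $z_i^\ell\cdot1=x_i^\ell+D_i^{\ell-1}x_i^{\ell-1}$. By Lemma~\ref{lem:twist}, for $b\in O$ we get
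\[
\sum_ib_i^\ell=n\,D_1^{\ell-1}x_1^{\ell-1}\ne0.
\]
So some coordinate of $b$ is nonzero. The set $\{b_1^m,\dots,b_n^m\}$ does not depend on $b\in O$, and $O$ is stable under $\mu_\ell$. Hence this set is stable under $\mu_{k-1}$, and it has at least $k-1$ nonzero elements.

The ideal $J$ is stable under $G(m,1,n)$, and hence so is $O$. The $G$-invariant $x_1\cdots x_n$ is constant on $O$ and is multiplied by $\xi\ne1$ under $\zeta_1$. So it vanishes on $O$, and some coordinate of $b$ is zero. Thus $(b_1^m,\dots,b_n^m)$ takes at least $k$ distinct values, and so it has at least $n!/(n-k+1)!$ distinct rearrangements. Each of these has at least $m^{k-1}$ preimages in $O$, which finishes the proof.
\end{proof}

\subsection{The groups $G(m,r,n)$}\label{sec:general}

We now combine these results with Theorem~\ref{thm:reduction} and \eqref{eqn:clifford}.

\begin{corollary}\label{cor:main}
Let $G=G(m,r,n)$ with $p\nmid m$, and assume \eqref{eqn:generic}. Put $N=m/r$ if $\hbar=0$, and $N=pm/r$ if $\hbar=1$. The Hilbert series of $L(1)$ is $[N]_t^n\,h(t^N)$, where
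\[
h(t)=\begin{cases}
[n]_t!&\text{if } r=1,\ n<p,\\[2pt]
[k]_t!\,[p]_t\,Q_k(t)&\text{if } r=1,\ n\ge p,\\[2pt]
P_{k-1}(t)\prod_{j=1}^{k-1}[jr]_t&\text{if } r>1,\ p\nmid n,\\[2pt]
\sum_{j=0}^{p-1}\binom nj(t+\cdots+t^{r-1})^j\,[p-j]_{t^r}&\text{if } r>1,\ p\mid n.
\end{cases}
\]
In particular, the conjecture of Etingof and Rains holds for $\hbar=0$ and all $c\ne0$, and for $\hbar=1$ and all $c\notin\bF_p$.
\end{corollary}

When $\hbar=0$, the ideal $J$ for $G(m,r,n)$ is obtained from the one for $G(r,r,n)$ by substituting $x_i\mapsto x_i^{m/r}$ \cite[\S 5]{DS}. So Theorem~\ref{thm:sym} also proves the conjecture for $G(m,1,n)$ in \cite[\S 6.1]{DS}.

\begin{remark}\label{rmk:conventions}
(1) The paper \cite{CK} uses the $(n-1)$-dimensional representation of $\Sigma_n$. For $p\nmid n$, this leaves the series unchanged when $\hbar=0$ and divides it by $[p]_t$ when $\hbar=1$. For $p\mid n$ that representation is not a summand of $K^n$, and we read the conjecture on $K^n$. The formula printed in \cite{CK} for $\hbar=1$ contains $[p]_{z^p}!$. We read this as $[p]_{z^p}$, in agreement with the relation between the two series stated directly after it.

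(2) If $n=2$ and $r$ is even, the $s_{12}^\omega$ form two conjugacy classes, which may be given different parameters. Here $p$ is odd, and Corollary~\ref{cor:main} gives $[2N]_t[rN]_t$. This is the Hilbert series of the baby Verma module, which is an upper bound for all parameters \cite[\S 2]{BC}. By semicontinuity of the rank of the contravariant form, the corollary also holds for a general choice of unequal parameters.
\end{remark}

\end{document}
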